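\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\title{Coarse Tree Decompositions from Sparse Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph that has neither the complete bipartite graph $K_{t,t}$ nor the grid $\boxplus_t$ as an induced minor. Chudnovsky, Codsi, E~S and Lokshtanov [arXiv, 2026] showed that $G$ has a tree decomposition in which no bag contains more than poly-logarithmically many vertices of pairwise distance greater than $16\log 4n$. We give a short proof of this theorem, with better bounds and without linear programming. Like the original, it takes as input the known fact that treewidth is polynomial in maximum degree for these graphs. Beyond that it needs only Menger's theorem and the duality between treewidth and brambles.
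\end{abstract}

\section{Introduction}

Graphs are finite and simple, $\log$ denotes the binary logarithm, and undefined terms are as in~\cite{Die}. A graph $H$ is an \emph{induced minor} of a graph $G$ if it arises from an induced subgraph of $G$ by contracting edges. If no member of a family $\mathcal H$ arises in this way, then $G$ is \emph{$\mathcal H$-induced-minor-free}. We write $\boxplus_t$ for the $t\times t$ grid, and $\dist(u,v)$ for the number of edges on a shortest $u$--$v$ path in $G$. For a real number $r\ge 0$, a \emph{ball of radius $r$} is a set of the form $\{v\in V(G) \mid \dist(u,v)\le r\}$. The \emph{distance $r$-independence number} $\alpha_r(S)$ of a set $S\subseteq V(G)$ is the largest number of vertices of $S$ whose pairwise distances in $G$ all exceed $r$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\chi(x)\subseteq V(G)$ to each node $x$ of a tree $T$, so that the two ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$.

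It is conjectured in~\cite{CCLMS} that $n$-vertex $\{K_{t,t},\boxplus_t\}$-induced-minor-free graphs have tree decompositions in which $\alpha_1$ of every bag is poly-logarithmic in $n$. A sub-polynomial bound is known~\cite{CCEL2}. Chudnovsky, Codsi, E~S and Lokshtanov obtained a poly-logarithmic bound at the price of a logarithmic distance.

\begin{theorem}[{\cite[Theorem 1.1]{CCEL}}]\label{thm:main}
For every positive integer $t$ there are positive integers $c$ and $d$ such that every $n$-vertex $\{K_{t,t},\boxplus_t\}$-induced-minor-free graph has a tree decomposition in which each bag $S$ satisfies
\[
\alpha_{16\log 4n}(S)\ \le\ 115000\cdot\log^3(4n)\cdot f\log (4f),
\qquad\text{where } f=(10^6\cdot d\cdot\log^5 4n)^{c}.
\]
\end{theorem}

The proof in~\cite{CCEL}, which is the only one we know of, first reduces to graphs of bounded degeneracy by means of a partition theorem for $K_{t,t}$-induced-minor-free graphs and a theorem on induced subdivisions. It then introduces layered families, rounds two separator linear programs over them, samples paths from a dual solution, and assembles the decomposition recursively from balanced separators. The purpose of these steps is to reach an induced subgraph of poly-logarithmic maximum degree, whose treewidth is bounded by a result of Hajebi~\cite{Haj} (Proposition~\ref{prop:hajebi} below).

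We replace all of these steps by the following theorem, which holds for every graph.

\begin{theorem}\label{thm:general}
Let $G$ be an $n$-vertex graph, $b>1$ a real number and $w$ a positive integer. Suppose that every induced subgraph of $G$ of maximum degree at most $12\lceil b^2\ln 2n\rceil$ has treewidth less than~$w$. Then $G$ has a tree decomposition in which each bag is covered by at most $(6w)^4$ balls of radius $\log_b 2n$.
\end{theorem}

Taking $b=2$ and applying the same result of Hajebi gives Theorem~\ref{thm:main}. In fact the distance drops from $16\log 4n$ to $2\log 2n$, and the bound drops from roughly $\log^{5c+3}n$ to $O(\log^{4c}n)$, where $c$ is Hajebi's exponent in both cases. (Theorems 1.2 and 1.3 of~\cite{CCEL}, on constant distance and on $A$--$B$ paths, are not treated here.)

Hickingbotham, Illingworth, Micek and Walczak~\cite{HIMW} recently showed that Hajebi's bound holds without excluding $K_{t,t}$. As our argument makes no other use of that hypothesis, it yields the following extension as well.

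\begin{corollary}\label{cor:planar}
For every planar graph $H$ there is a constant $a$ such that every $n$-vertex $\{H\}$-induced-minor-free graph has a tree decomposition in which each bag is covered by at most $(\log 4n)^{a}$ balls of radius $\frac{\log 2n}{\log\log 4n}$.
\end{corollary}

\paragraph{Proof Outline.}
Take $b=2$. In Section~\ref{sec:partition} we partition $V(G)$ into connected parts of radius at most $\log 2n$, so that each vertex has neighbors in only $O(\log n)$ parts. Let $Q$ be the graph obtained by contracting the parts. It is enough to bound $\tw(Q)$, and in Section~\ref{sec:degree} we see that, up to a fourth power, it is enough to bound the treewidth of the subgraphs of $Q$ of maximum degree at most four. In Section~\ref{sec:proof} we realize such a subgraph as a minor of $G$ using just four shortest paths in each part. A vertex has at most three neighbors on any shortest path, so together these paths \emph{induce} a subgraph of maximum degree $O(\log n)$. Its treewidth is small by assumption.

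The ingredients are known, and our contribution is to observe that together they prove Theorem~\ref{thm:main}. The partition is the exponential-shift clustering of Miller, Peng and Xu~\cite{MPX}, as analyzed by Miller, Peng, Vladu and Xu~\cite{MPVX} and by Filtser~\cite{Fil}. The closest earlier use of it is by Bonnet, Le, Pilipczuk and Pilipczuk~\cite{BLPP}. They contract such a partition and apply the Leighton--Rao theorem to the quotient, to find balanced separators covered by $O(n^{1/2+\varepsilon})$ balls in fat-minor-free graphs. Section~\ref{sec:degree} is a variant of the construction of grid-like minors by Reed and Wood~\cite{RW}. The idea of contracting, passing to a subgraph of small degree and uncontracting is due to Korhonen~\cite{Kor}, and was developed by Bonnet, Hodor, Korhonen and Masa\v{r}\'{\i}k~\cite{BHKM}. Everything that we take from the papers in this paragraph is proved below.

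\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$, $N[v]$ for the set consisting of $v$ and its neighbors, and $\Delta(G)$ for the maximum degree of $G$. A \emph{linkage} is a set of pairwise vertex-disjoint paths.

Three elementary facts about treewidth are used without comment. Taking a minor does not increase treewidth. A graph $G$ has at most $\tw(G)\cdot|V(G)|$ edges. In a tree decomposition, the nodes whose bags meet a given connected subgraph form a subtree.

A \emph{bramble} in $G$ is a family $\mathcal B$ of non-empty vertex sets such that $G[B\cup B']$ is connected for all $B,B'\in\mathcal B$, equal or not. Its \emph{order} is the least size of a \emph{hitting set}, that is, of a vertex set meeting every member of $\mathcal B$. Proofs of the next two classical theorems can be found in~\cite{Die}.

\begin{proposition}[Menger~\cite{Men}]\label{prop:menger}
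Let $G$ be a graph, $A,B\subseteq V(G)$ and $k$ a positive integer. If no set of fewer than $k$ vertices meets all $A$--$B$ paths, then $G$ has $k$ vertex-disjoint $A$--$B$ paths.
\end{proposition}

\begin{proposition}[Seymour and Thomas~\cite{ST}]\label{prop:bramble}
Every graph $G$ has a bramble of order $\tw(G)+1$.
\end{proposition}

\section{Sparse Partitions}\label{sec:partition}

This section proves the version of~\cite[Theorem 4]{Fil} that we need.

\begin{theorem}\label{thm:partition}
Let $G$ be a graph on at most $n$ vertices, let $b>1$, and put $s:=\lceil b^2\ln 2n\rceil$. Then $V(G)$ can be partitioned into parts, each containing a vertex called its \emph{center}, so that for every vertex $v$:
\begin{enumerate}
\itemsep 0em
\item[(1)] every shortest path of $G$ between $v$ and the center of its part stays within that part;
\item[(2)] $v$ is at distance at most $\log_b 2n$ from the center of its part;
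\item[(3)] $N[v]$ meets at most $s$ parts.
\end{enumerate}
\end{theorem}

\begin{proof}
Treating components separately, we may assume that $G$ is connected. Choose independent exponential random variables $\delta_u$, for $u\in V(G)$, with $\mathbb P[\delta_u>x]=b^{-x}$ for all $x\ge 0$. The \emph{score} of $u$ at a vertex $v$ is
\[
\sigma_u(v):=\delta_u-\dist(u,v).
\]
With probability one, the scores at each vertex are distinct. Let $X_u$ be the set of vertices at which $u$ has the highest score. The parts are the non-empty sets $X_u$, and the center of $X_u$ is $u$.

For (1), let $v\in X_u$ and let $z$ lie on a shortest $u$--$v$ path. For every $u'\ne u$,
\[
\sigma_u(z)\ =\ \sigma_u(v)+\dist(z,v)\ >\ \sigma_{u'}(v)+\dist(z,v)\ \ge\ \sigma_{u'}(z).
\]
Hence $z\in X_u$, and in particular $u\in X_u$.

For (2), if $v\in X_u$ then $\sigma_u(v)\ge\sigma_v(v)\ge 0$, so $\dist(u,v)\le\delta_u$. Each $\delta_u$ exceeds $\log_b 2n$ with probability $\frac1{2n}$. Thus (2) fails with probability at most $\frac12$.

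For (3), fix $v$. If $N[v]$ contains a vertex $z\in X_u$, then for every $u'$,
\[
\sigma_u(v)\ \ge\ \sigma_u(z)-1\ \ge\ \sigma_{u'}(z)-1\ \ge\ \sigma_{u'}(v)-2.
\]
So if $N[v]$ meets more than $s$ parts, then $|V(G)|>s$ and the highest score at $v$ is at most $\theta+2$, where $\theta$ is the $(s+1)$-st highest score at $v$. Condition on the set $U$ of the $s$ vertices with the highest scores at $v$, and on the values $\delta_u$ for all $u\notin U$. This determines $\theta$, and leaves the variables $\delta_u$ with $u\in U$ independent, each conditioned only on $\sigma_u(v)>\theta$. Since $\mathbb P[\delta_u>x+2\mid\delta_u>x]\ge b^{-2}$ for every real $x$, the probability that none of these $s$ scores exceeds $\theta+2$ is at most
\[
(1-b^{-2})^s\ <\ e^{-s/b^2}\ \le\ \frac{1}{2n}.
\]
Summing over $v$, we find that (3) fails with probability less than $\frac12$. Hence some outcome satisfies all three conditions.
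\end{proof}

\section{Subgraphs of Maximum Degree Four}\label{sec:degree}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:degree}
Let $Q$ be a graph and $w$ a positive integer. If every subgraph of $Q$ of maximum degree at most four has treewidth less than $w$, then $\tw(Q)<(6w)^4$.
\end{theorem}

Much better bounds are known~\cite{CC}, but any polynomial will do for us. We follow Reed and Wood~\cite{RW}. They look for a clique minor, whereas a dense minor suffices here, and so a first-moment computation takes the place of their appeals to the local lemma and to the extremal function for clique minors. The first lemma is~\cite[Lemma 3.2]{RW}, and the opening step of its proof goes back to Birmel\'e, Bondy and Reed~\cite{BBR}.

\begin{lemma}\label{lem:paths}
Let $k,m$ be positive integers and $Q$ a graph with $\tw(Q)\ge km$. Then $Q$ has a linkage $\{P_1,\dots,P_m\}$ such that for all $i\neq j$ there are $k$ vertex-disjoint $V(P_i)$--$V(P_j)$ paths in $Q$.
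\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bramble}, $Q$ has a bramble $\mathcal B$ of order at least $km$. Consider the paths $P$ for which some $B\in\mathcal B$ meets $P$ exactly in its last vertex $v$; any one vertex of a member of $\mathcal B$ forms such a path. Choose $P$ longest. Then $P$ meets every $B'\in\mathcal B$. Otherwise, a shortest path from $v$ to $B'$ in $Q[B\cup B']$ would meet $P$ only in $v$, and appending it to $P$ would give a longer path that meets $B'$ exactly in its last vertex.

Define the \emph{rank} of a subpath of $P$ to be the order of the bramble formed by the members of $\mathcal B$ that meet it. The empty subpath has rank zero, and adding a vertex raises the rank by at most one. Moving along $P$, we can therefore cut it into vertex-disjoint subpaths $P_1,\dots,P_q$ of rank exactly $k$, followed by a possibly empty subpath of rank less than $k$. The corresponding hitting sets have fewer than $(q+1)k$ vertices in total and together hit all of $\mathcal B$, so $q\ge m$.

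Finally, let $i\ne j$. Any set of fewer than $k$ vertices misses some $B\in\mathcal B$ that meets $P_i$ and some $B'\in\mathcal B$ that meets $P_j$. Hence it misses a $V(P_i)$--$V(P_j)$ path in the connected graph $Q[B\cup B']$. Proposition~\ref{prop:menger} now gives the required paths.
\end{proof}

For linkages $\mathcal P$ and $\mathcal L$, let $J(\mathcal P,\mathcal L)$ be the bipartite graph on the disjoint union of $\mathcal P$ and $\mathcal L$ in which $P\in\mathcal P$ and $L\in\mathcal L$ are adjacent when they share a vertex.

\begin{lemma}\label{lem:intersection}
Let $Q$ and $w$ satisfy the hypothesis of Theorem~\ref{thm:degree}. Then $\tw(J(\mathcal P,\mathcal L))<2w$ for all linkages $\mathcal P$ and $\mathcal L$ in $Q$.
\end{lemma}

\begin{proof}
The union of the paths of $\mathcal P$ and $\mathcal L$ is a subgraph of maximum degree at most four, so it has a tree decomposition with bags of size at most $w$. In each bag, replace every vertex by the at most two paths that contain it. The result is a tree decomposition of $J(\mathcal P,\mathcal L)$ with bags of size at most $2w$.
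\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put
\[
m:=8w+1,\qquad M:=\binom m2=4wm,\qquad k:=4wM.
\]
Then $km=16w^2m^2\le(6w)^4$. Suppose that $\tw(Q)\ge(6w)^4$. By Lemma~\ref{lem:paths} there is a linkage $\mathcal P=\{P_1,\dots,P_m\}$ and, for each of the $M$ pairs $e=\{i,j\}\subseteq[m]$, a linkage $\mathcal L_e$ consisting of $k$ paths between $P_i$ and $P_j$.

Choose one path $L_e\in\mathcal L_e$ for each $e$, uniformly and independently. For $e\ne e'$, the graph $J(\mathcal L_e,\mathcal L_{e'})$ has $2k$ vertices, and so by Lemma~\ref{lem:intersection} it has at most $4wk$ edges. Therefore $L_e$ and $L_{e'}$ intersect with probability at most $4wk/k^2=1/M$. The expected number of intersecting pairs is thus at most $\binom M2/M<M/2$.

Fix a choice with fewer than $M/2$ intersecting pairs, and discard one path of each such pair. What remains is a linkage $\mathcal L=\{L_e\mid e\in E\}$ with $|E|>M/2=2wm$. For each $e=\{i,j\}\in E$, the path $L_e$ is adjacent to both $P_i$ and $P_j$ in $J(\mathcal P,\mathcal L)$. Hence the graph with vertex set $[m]$ and edge set $E$ is a minor of $J(\mathcal P,\mathcal L)$. By Lemma~\ref{lem:intersection} its treewidth is less than $2w$, so $|E|\le 2wm$, a contradiction.
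\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

We first combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $s:=\lceil b^2\ln 2n\rceil$ and take the partition of $V(G)$ given by Theorem~\ref{thm:partition}. Let $Q$ be the graph whose vertices are the parts, two parts being adjacent when $G$ has an edge between them.

Let $R$ be a subgraph of $Q$ with $\Delta(R)\le4$. We show that $\tw(R)<w$. For each edge $XX'$ of $R$, choose an edge of $G$ between $X$ and $X'$, and call its two ends \emph{terminals}. Each part $X\in V(R)$ contains at most four terminals. Let $Y_X$ consist of the center of $X$ and, for each terminal in $X$, the vertices of one shortest path of $G$ from the center to that terminal. Then $G[Y_X]$ is connected, and $Y_X\subseteq X$ by Theorem~\ref{thm:partition}(1). Contracting the sets $Y_X$ shows that $R$ is a minor of
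\[
H:=G\Bigl[\,\bigcup_{X\in V(R)}Y_X\Bigr].
\]
Any two neighbors of a vertex $v$ are at distance at most two. So $v$ has at most three neighbors on any shortest path of $G$, and hence at most twelve in each $Y_X$. By Theorem~\ref{thm:partition}(3), $v$ has neighbors in at most $s$ of these sets. Thus $\Delta(H)\le12s$, and the hypothesis gives $\tw(R)\le\tw(H)<w$.

By Theorem~\ref{thm:degree}, $Q$ has a tree decomposition with at most $(6w)^4$ parts in each bag. Replacing each bag by the union of its parts gives a tree decomposition of $G$. By Theorem~\ref{thm:partition}(2), every part lies in a ball of radius $\log_b 2n$, and the theorem follows.
\end{proof}

The excluded induced minors enter only through the next proposition. We use it in the same form as the original proof does~\cite[Proposition 10.1]{CCEL}.

\begin{proposition}[{Hajebi~\cite[Lemma 5.1]{Haj}}]\label{prop:hajebi}
For each positive integer $t$ there is a positive integer $c$ such that $\tw(G)\le\Delta(G)^c$ whenever $G$ is $\{K_{t,t},\boxplus_t\}$-induced-minor-free.
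\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ from Proposition~\ref{prop:hajebi}, and let $d:=1$. Let $G$ be an $n$-vertex $\{K_{t,t},\boxplus_t\}$-induced-minor-free graph, and put $D:=12\lceil4\ln2n\rceil\le36\log4n$. Induced subgraphs of $G$ are also $\{K_{t,t},\boxplus_t\}$-induced-minor-free, so Theorem~\ref{thm:general} applies with $b=2$ and $w=2D^c$. It gives a tree decomposition in which each bag $S$ is covered by at most $(12D^c)^4$ balls of radius $\log 2n$. Two vertices of the same ball are at distance at most $2\log 2n$, and therefore
\[
\alpha_{16\log4n}(S)\ \le\ \alpha_{2\log2n}(S)\ \le\ 12^4\,(36\log4n)^{4c}\ \le\ 12^4\,(10^6\log^54n)^c\ =\ 20736\,f.
\]
The last inequality holds because $36^4<2\cdot10^6$ and $\log4n\ge2$. Since $20736f\le115000\cdot\log^3(4n)\cdot f\log(4f)$, the proof is complete.
\end{proof}

For the corollary, and only there, we use the following strengthening of Proposition~\ref{prop:hajebi}.

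\begin{proposition}[{\cite[Theorem 1.6]{HIMW}}]\label{prop:himw}
For each planar graph $H$ there is a positive integer $c$ such that $\tw(G)\le\Delta(G)^c$ whenever $G$ is $\{H\}$-induced-minor-free.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Take $c$ from Proposition~\ref{prop:himw}. Put $b:=\log4n\ge2$ and $D:=12\lceil b^2\ln2n\rceil\le12b^3$. Theorem~\ref{thm:general} applies with $w=2D^c$. The balls have radius $\log_b2n=\frac{\log2n}{\log\log4n}$. As $12\le b^4$, each bag is covered by at most $(12D^c)^4\le b^{28c+16}$ of them.
\end{proof}

\end{document}
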